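\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\TSP}{\mathbf{TSP}}
\newcommand{\opt}{\mathbf{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Massively Parallel Christofides:\\ Metric TSP Below Factor Two in Sublogarithmic Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the metric Traveling Salesman Problem (TSP) in the Massively Parallel Computation (MPC) model, with $n^\sigma$ space per machine for an arbitrarily small constant $\sigma>0$. A line of work starting with Jayaram, Mirrokni, Narayanan, and Zhong [SODA '24] computes approximate minimum spanning trees of high-dimensional and general metrics in $o(\log n)$ rounds, and obtains a tour by walking around the tree. This method stops at ratio $2$, and no better ratio was known in $o(\log n)$ rounds.

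We compute a $(3/2+\eps)$-approximate tour in any metric in $O(\sqrt{\log n}\log\log n)$ rounds, with total space near-linear in the size of the distance matrix. We also identify where these rounds go. For every fixed $\alpha\in(3/2,2)$, computing an $\alpha$-approximate tour has the same round complexity as computing a constant-factor approximate maximum matching in an unweighted graph, up to a constant factor and an additive $O(\log\log n)$.
\end{abstract}

\section{Introduction}

The metric traveling salesman problem (TSP) asks for a shortest cycle through $n$ points of a metric space. There are two classical approximation algorithms. Walking around a minimum spanning tree (MST) gives ratio $2$. The algorithm of Christofides and Serdyukov \cite{Chr76,Ser78} adds to the tree a cheapest set of edges that makes all degrees even, and then follows an Euler tour. Its ratio is $3/2$, which later polynomial-time algorithms improve only by a minute constant \cite{KKO21}.

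For large point sets one would like to run these algorithms in the \emph{Massively Parallel Computation} (MPC) model, where each machine holds a small part of the input and the goal is to use few rounds. In general graphs, spanning trees are believed to need $\Omega(\log n)$ rounds. Jayaram, Mirrokni, Narayanan, and Zhong \cite{JMNZ24} showed that geometry avoids this barrier: in high-dimensional Euclidean space, they find an $O(1)$-approximate MST and tour in $\tO(\log\log n)$ rounds. Azarmehr et al.\ \cite{ABJ25} obtained a $(1+\eps)$-approximate MST and a $(2+\eps)$-approximate tour in any metric in $O(\log\log n)$ rounds. Oh and Shin \cite{OS26} recently reduced the number of rounds to $O(1)$.

This settles the round complexity of approximate metric MST. For TSP, however, all of these algorithms walk around the tree. The two further steps of Christofides' algorithm are both global. An optimal parity correction can depend on alternating paths of linear length, and ordering an Euler tour contains list ranking as a special case. This leaves the following question.

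\begin{quote}\centering\emph{Can a tour of ratio below $2$ be computed in $o(\log n)$ MPC rounds?}\end{quote}

We show that it can, and that the ratio of Christofides is within reach.

\begin{theorem}[see Corollary~\ref{cor:tsp}]\label{thm:main}
Fix $\eps,\sigma\in(0,1)$. Given the pairwise distances of an $n$-point metric, there is an MPC algorithm that outputs a $(3/2+\eps)$-approximate tour with high probability in $O(\sqrt{\log n}\log\log n)$ rounds. It uses $O(n^\sigma)$ space per machine and $\tO(n^2)$ total space.
\end{theorem}

The output gives every point its position in the tour. To our knowledge the result is new even for high-dimensional Euclidean inputs, to which it applies after computing the distance matrix. The hidden constants depend on $\eps$ and $\sigma$. One of them comes from a compactness argument, and we have no explicit bound on it.

\paragraph{Equivalence with matching.} All but $O(\log\log n)$ of the rounds are spent in a constant number of calls to an approximate maximum matching algorithm. Some such cost is unavoidable for any ratio below $2$.

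\begin{theorem}[see Theorems~\ref{thm:tsp} and~\ref{thm:converse}]\label{thm:equiv}
Fix $\alpha\in(3/2,2)$ and $\sigma>0$. Consider MPC algorithms with a given local space of at least $n^\sigma$, total space $\tO(n^2)$, and inputs with at most $n$ points or vertices.
\begin{enumerate}
\item If an $O(1)$-approximate maximum matching can be found in $R$ rounds, then an $\alpha$-approximate tour can be found in $O(R+\log\log n)$ rounds.
\item If an $\alpha$-approximate tour can be found in $R$ rounds, then an $O(1)$-approximate maximum matching can be found in $R+O(1)$ rounds.
\end{enumerate}
\end{theorem}

Thus ratio $1.99$ is essentially as expensive as ratio $1.51$, and any speedup for matching carries over to TSP. For example, with $\tO(n)$ space per machine, the matching algorithm of \cite{GGK18} gives ratio $3/2+\eps$ in $O(\log\log n)$ rounds.

The proof consists of two results that may be of separate use. Theorem~\ref{thm:join} corrects parities at a cost that exceeds the optimum by an $\eps$ fraction of the optimal tour length. Theorem~\ref{thm:euler} orders the edges of any Eulerian graph in a metric in $O(\log\log n)$ rounds, after increasing its length by a factor $1+\eps$.

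\subsection{Preliminaries}

\textbf{MPC model.} The input is spread over machines with bounded local space. In one round each machine computes locally, and then sends and receives at most as much data as it can store. An algorithm is \emph{fully scalable} if it works with local space $O(n^\sigma)$ for every constant $\sigma\in(0,1)$. A sequence is \emph{ranked} if every element is stored with its position. We treat distances and random reals as single words.

The parameters $\eps$ and $\sigma$ are constants, and $n$ is sufficiently large. The notation $O(\eps)$ hides only absolute constants. Other uses of $O(\cdot)$ may depend on $\eps$ and $\sigma$. Our algorithms rely on a few events of probability $1-o(1)$, and we bound the expected excess cost on these events. Costs can be evaluated, so Markov's inequality and $O(\log n)$ parallel runs turn such a bound into one that holds with high probability (w.h.p.), losing a constant factor in the excess.

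\textbf{Basic notation.} In a finite metric space $(X,d)$, we write $B(v,r)$ for the closed ball and $\TSP(X)$ for the optimal tour length. An \emph{edge set} $J$ is a multiset of pairs of points. Its length is $d(J)$, and $\partial J$ is its set of odd-degree points. A multigraph is \emph{Eulerian} if it is connected and all degrees are even. Given a positive $1$-Lipschitz function $f$ on a set $A$, the \emph{rooted metric} $d_f$ on $A$ and a new point $o$ is
\[d_f(u,v)=\min\{d(u,v),\,f(u)+f(v)\},\qquad d_f(v,o)=f(v).\]

\textbf{Joins.} An \emph{instance} is a triple $I=(X,d,T)$, where $T\subseteq X$ is an even set of \emph{terminals}. A \emph{join} is an edge set $J$ with $\partial J=T$. The least length of a join is $\opt(I)$, and the \emph{excess} of $J$ is $d(J)-\opt(I)$. The optimum is attained by a perfect matching of $T$, and $\opt(I)\le\TSP(X)/2$. A \emph{reduction with loss $\lambda$} produces an instance $I'$ and a way to lift any join of $I'$ to a join of $I$, increasing the excess by at most $\lambda$.

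\subsection{Technical Overview}

\subsubsection{Correcting parities}

Let $W$ be the length of a $3$-approximate tour. We want a join of excess $\eps W$. With $O(1)$ matching calls, known augmentation techniques give excess $\eps\Lambda N$ on $N$ points of diameter $\Lambda$. This suffices if $\Lambda=O(W/N)$, so our task is to reduce to that case. There are two obstacles. First, random partitions of a general metric lose a factor $\log n$, and recovering it through the accuracy of the matching would cost too many rounds. Second, distance scales interact. On a long path with gaps $1,2,1,2,\dots$, the two ways of matching neighbors have very different costs, and distant points decide which one is right.

\paragraph{Dense balls are rare.} Call a ball of radius $s$ dense if it contains a large constant number of well-separated points. Our main geometric lemma says that separated dense balls have total radius much smaller than $W$, \emph{summed over all scales}. Bounding each scale separately would lose a factor $\log n$. We avoid this by showing that each dense ball causes a drop in the Hausdorff premeasure of the tour, and that these drops telescope.

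\paragraph{Sinks.} Let $S$ be a random sample. The ball around a point that reaches up to $S$ fits on one machine. The sample is so small that parity can be moved between nearby sample points almost for free, so $S$ acts as a sink for parity. By the geometric lemma, a dense ball close to a sink can be made into another sink at negligible cost. We close the sinks under this rule. Afterwards no point is dense at the scale of its distance to the sinks. The closure may propagate along long chains, but a chain long enough to leave a machine's ball can pay for its own connection to $S$. This makes the closure locally computable.

\paragraph{Constant-size mimics.} We split the points into bands by their distance to the sinks. Having no dense points, a band can be cut into cells that interact through $O(1)$ ports each. A cell may contain many points, but its behavior is described by a bounded table, so up to a small error it can be replaced by one of finitely many fixed metric spaces. Each band then becomes an instance of the easy kind. The same replacement shrinks the region far from $S$ by a polynomial factor, so the recursion has depth $O(1/\sigma)$.

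\subsubsection{Ordering the Euler tour}

The Euler tour algorithm of \cite{JMNZ24} applies to a tree that comes with a hierarchy, and the edges of a join need not respect that hierarchy. We instead use the sample $S$ again. Near $S$, we cut the graph into trails that end in $S$. The cuts are frequent enough for $O(\log\log n)$ steps of pointer doubling to rank each trail, and rare enough to be cheap. Leftover closed trails are absorbed by leader compression with early termination, as in \cite{JMNZ24}. Far from $S$, each machine contracts its own part of the graph exactly.

\subsection{Other Related Work}

Christofides' algorithm can be run in polylogarithmically many rounds and polynomial total space using parallel matching \cite{MVV87}. For low-dimensional MST and transportation cost, Andoni et al.\ \cite{ANOY14} gave MPC algorithms that repeatedly replace cells by small sketches. In the sublinear query model, Azarmehr and Behnezhad \cite{AB26} recently broke the factor $2$ for estimating the \emph{cost} of a metric tour.

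Several of our tools have earlier origins. Ports are due to Arora \cite{Aro98}, and Bartal, Gottlieb, and Krauthgamer \cite{BGK16} separate dense from sparse regions for TSP in doubling metrics. Geometric bands around a depot appear in vehicle routing \cite{ACL10}. Replacing a piece of an instance by a bounded representative is familiar from kernelization \cite{BFL16} and from matching-mimicking networks \cite{EV21}. Oh and Shin \cite{OS26} combine sampling with neighborhoods that fit on a machine. Splicing closed trails in parallel goes back to Atallah and Vishkin \cite{AV84}.

\section{Description of the Join Algorithm in the Offline Setting}\label{sec:alg}

Assume $\eps<1/10$, and set
\[K=\lceil e^{1/\eps}\rceil,\qquad M=K^5,\qquad g=n^{\sigma/10}.\]
We are given an instance with at most $n$ points, and a tour of its points of length $W$. Every subset inherits a tour of length at most $W$ by shortcutting. A \emph{random shift} is a number $\theta=K^\xi$ with $\xi$ uniform in $[0,1)$. A fresh one is drawn at each use.

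\begin{definition}
Let $\emptyset\ne S\subseteq Z$ and $\rho_0(v)=d(v,S)$. The pair $(Z,S)$ is \emph{light} if, for every $v\in Z$, at most $g^3$ points of $Z$ are at distance less than $\rho_0(v)$ from $v$.
\end{definition}

\begin{definition}\label{def:dense}
Let $A$ be a set with a tour of length at most $W$, and let $s\le W$. Cut the tour into arcs of length $s/10$, and let $Q_s$ contain one point of $A$ from every arc that has one. Then $|Q_s|\le 11W/s$, and every point of $A$ is within $s/10$ of $Q_s$. A point $v\in A$ is \emph{$s$-dense in $A$} if $B(v,s)\cap A$ contains either
\begin{enumerate}
\item[(a)] $M$ points at pairwise distances greater than $s/K$, or
\item[(b)] more than $\log^2 n$ points of $Q_s$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{gadget} is a finite metric space $C$ with a terminal set $T_C$, of either parity, and a nonempty list of distinct points called \emph{ports}. For a set $P$ of ports with $|P|\equiv|T_C|\pmod 2$, let $f_C(P)$ be the least length of an edge set $J$ in $C$ with $\partial J=T_C\triangle P$. A gadget $C'$ with the same port labels and the same terminal parity is an \emph{$s$-mimic} of $C$ if
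\begin{enumerate}
\item any two ports are at least as far apart in $C'$ as in $C$, and
\item for some number $c_C$, we have $|f_{C'}(P)-f_C(P)-c_C|\le\eps s$ for all $P$.
\end{enumerate}
\end{definition}

\paragraph{Random partitions.} Suppose every point of $U$ is within $s/4$ of a given set of centers. Choose $\beta$ uniformly in $[s/4,s/2]$, order the centers at random, and assign each point to the first center within distance $\beta$. We call this an \emph{$s$-partition} of $U$ \cite{CKR04}. Its parts have diameter at most $s$. Unless we say otherwise, all points of $U$ are centers.

\paragraph{Part 1: Compressing a sparse set.} The input is an instance $I=(X,d,T)$, a scale $s$, and a set $U\subseteq X$ at distance at least $s$ from $X\setminus U$. The set $U$ also lies in an ambient space $A$ in which none of its points is $s$-dense. The metrics of $A$ and $X$ agree on a pair in $U$ whenever either distance is at most $s$.

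Working in $A$, take the points of $Q_s$ within $s/10$ of $U$, and choose as centers a maximal subset with pairwise distances greater than $s/10$. Every point of $U$ is within $s/5$ of a center. The parts of the resulting $s$-partition of $U$ are the \emph{cells}. The ports of a cell are a maximal subset of it with pairwise distances greater than $s/K$. There are fewer than $M$ of them, because the points of the cell are not $s$-dense.

View each cell $C$ as a gadget with terminals $T\cap C$, and replace it by an $s$-mimic $C'$ with $O(1)$ points and diameter $O(s)$ (Lemma~\ref{lem:catalogue}). Identify the ports of $C'$ with those of $C$. Connect every two points that are ports or lie in $X\setminus U$ by an \emph{outer edge} of length given by $d$. The new instance $I'$ has the shortest-path metric of the outer edges and the edges inside mimics. Its terminals are $T\setminus U$ and the terminals of the mimics.

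To lift a join of $I'$, expand its edges into shortest paths and keep the outer edges. In each cell $C$, let $P$ be the set of ports of odd outer degree, and add an edge set attaining $f_C(P)$.

\paragraph{Part 2: Rooted joins.} The input is a light pair $(Z,S)$ and a set $T\subseteq Z$. A \emph{rooted join} is an edge set $J$ on $Z$ such that $\partial J$ and $T$ agree outside $S$. Let $\opt_S\le W$ be the least length of one. The \emph{scales} are $s=W,W/K,W/K^2,\dots$, down to the first with $K^2s\le\eps W/n$.

\begin{enumerate}
\item \emph{Anchors.} Form a directed graph whose nodes are the pairs $(u,s)$ such that $u$ is $s$-dense in $Z$. Put an arc from $(u,s)$ to $(u',s')$ if $d(u,u')+Ks'\le K^3s$. A node is an \emph{anchor} if it can reach a node $(x,s_x)$, which in turn can reach a node $(y,s_y)$, such that
\begin{equation}\label{eq:anchor}
d(x,y)+K^3s_y\ge\rho_0(x).
\end{equation}
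Every node reaches itself. Define the $1$-Lipschitz function
\[\rho(v)=\min\Big\{\rho_0(v),\ \min_{\text{anchors }(u,s)}\big(d(v,u)+Ks\big)\Big\}.\]
The \emph{sink} of $v$ is the point of $S$, or the anchor point $u$, that attains the minimum.

\item \emph{Bands.} Draw a random shift $\theta$. For each scale $s$, let $Z_s=\{v:\theta Ks<\rho(v)\le\theta K^2s\}$. Points in no band are \emph{low}. They have $\rho(v)\le\eps W/n$. Let $I_s$ be the instance on $Z_s\cup\{o\}$ with metric $d_\rho$, whose terminals are $T\cap Z_s$, together with $o$ if that set is odd.

\item \emph{Solving the bands.} For each nonempty band, apply Part 1 to $I_s$ with $U=Z_s$ and $A=Z$. If there are $m_s$ cells, the result has $O(m_s)$ points and diameter $O(s)$. Find a join of it with expected excess at most $\eps s m_s$ (Lemma~\ref{lem:base}), and lift this join to $I_s$.

\item \emph{Returning to $Z$.} Replace each edge $uv$ with $d_\rho(u,v)<d(u,v)$ by $uo$ and $vo$. Add an edge $vo$ of length $\rho(v)$ for every low terminal $v$. Then replace each edge $vo$ by the edge from $v$ to its sink. Call the result $J$.

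\item \emph{Repair.} The set $D=(\partial J\triangle T)\setminus S$ consists of anchor points used as sinks. Compute a $3$-approximate tour of $D\cup\{o\}$ in the metric $d_{\rho_0}$. Starting after $o$, pair consecutive points, and pair the last with $o$ if $|D|$ is odd. Convert these edges as in Step 4, with nearest points of $S$ as sinks, and add them to $J$.
\end{enumerate}

\paragraph{Part 3: Peeling around a small set.} The input is an instance $I=(X,d,T)$, a nonempty $S\subseteq X$, and a radius $t$. Draw a random shift $\theta$ and let
\begin{equation}\label{eq:Z}
Z=\{v\in X:d(v,S)\le\theta t\},\qquad Y=(X\setminus Z)\cup S.
\end{equation}
Let $\pi:X\to Y$ send each point of $Z$ to a nearest point of $S$, and fix all other points. We require that $(Z,S)$ is light. Compute a rooted join $J_Z$ for $T\cap Z$ by Part 2. Replace each of its edges $uv$ longer than $2Kt$ by $u\pi(u)$ and $v\pi(v)$, which only shortens it. The new instance is $(Y,d,T\triangle\partial J_Z)$, and a join is lifted by adding $J_Z$.

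\paragraph{Part 4: Shrinking an instance.} The input is an instance with $N>g^4$ points.
\begin{enumerate}
\item Sample each point into $S$ with probability $g^{-2}$. Peel around $S$ with radius $t=gW/N$, and let $X_1$ be the set of remaining points.
\item Let $s=t/\log^2n$. Among the points of $X_1\setminus S$ that are $s$-dense in $X_1$, choose a maximal set $H$ with pairwise distances greater than $3s$. If $H\ne\emptyset$, peel around $H$ with radius $3s$. Let $X_2$ be the set of remaining points.
\item Apply Part 1 with scale $s$, $U=X_2\setminus(S\cup H)$ and $A=X_1$.
\end{enumerate}
The full algorithm repeats Part 4 until at most $g^4$ points remain, solves that instance exactly, and lifts the solution back.

\section{Analysis of the Offline Algorithm}

\subsection{Random Shifts and Partitions}

\begin{proposition}\label{prop:shift}
Let $f\ge0$ be $1$-Lipschitz, let $t>0$, and suppose $f(v)\le f(u)$. Let $p$ be the probability that $[f(v),f(u))$ contains a number $\theta tK^j$ with $j\in\mathbb Z$. Then $p\cdot f(v)\le\eps\, d(u,v)$.
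\end{proposition}
\begin{proof}
If $f(v)>0$, then $p\le\ln(f(u)/f(v))/\ln K\le\eps\,(f(u)-f(v))/f(v)$.
\end{proof}

\begin{proposition}[\cite{CKR04}]\label{prop:ckr}
If at most $k$ centers are within $s/2$ of $u$ or $v$, then an $s$-partition separates $u$ and $v$ with probability at most $4(1+\ln k)\,d(u,v)/s$.
\end{proposition}
\begin{proof}
Sort these centers by their distance to $\{u,v\}$. Suppose the $i$-th is the first in the random order to capture one of the two points, and it misses the other. Then $\beta$ lies in a fixed interval of length at most $d(u,v)$, and this center precedes the $i-1$ closer ones. This has probability at most $4d(u,v)/(is)$. Sum over $i$.
\end{proof}

The next lemma will also be used for Euler tours. Let $Z$ and $\pi$ be as in \eqref{eq:Z}, and let $J$ be an edge set independent of $\theta$. An edge of $J$ is \emph{inner} if both ends lie in $Z$ and its length is at most $Kt/\eps$. For each end $v\in Z\setminus S$ of each edge that is not inner, create a \emph{link} $v\pi(v)$. Let $J^{\rm bot}$ consist of the inner edges and the links. Let $J^{\rm top}$ consist of the images under $\pi$ of the edges that are not inner. Every point of $Z\setminus S$ has the same degree in $J^{\rm bot}$ as in $J$.

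\begin{lemma}\label{lem:split}
The expected total length of the links is at most $3\eps\, d(J)$. Consequently $\E[d(J^{\rm bot})+d(J^{\rm top})]\le(1+6\eps)\,d(J)$.
\end{lemma}
\begin{proof}
Fix an edge $uv$. By Proposition~\ref{prop:shift}, the case that exactly one end lies in $Z$ contributes at most $\eps d(u,v)$ in expectation. If both ends lie in $Z$ and the edge is not inner, its links have length at most $2Kt\le2\eps d(u,v)$. The second claim is the triangle inequality.
\end{proof}

\subsection{Dense Points Are Rare}

Embed $A$ isometrically in $\ell_\infty$, and connect consecutive points of its tour by straight segments. This gives a closed curve $\Gamma$ of length at most $W$ that passes through $A$.

\begin{lemma}\label{lem:dense}
Let $s\le W$ range over $O(\log n)$ terms of a geometric sequence with ratio $K$. For each $s$, let $H_s$ be a set of $s$-dense points of $A$ with pairwise distances greater than $3s$. Then
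\[\sum_s s\,|H_s|\le 25W/K^4.\]
\end{lemma}
\begin{proof}
For fixed $s$, the balls $B(h,s)$ with $h\in H_s$ are disjoint. So the points that satisfy condition (b) of Definition~\ref{def:dense} contribute at most $s|Q_s|/\log^2n\le 11W/\log^2 n$ per scale, and $o(W)$ in total. We may therefore assume that all points satisfy (a), and prove the bound $24W/K^4$.

For $\delta>0$, let $\phi(\delta)$ be the infimum of $\sum_i\operatorname{diam}(F_i)$ over finite covers of $\Gamma$ by sets $F_i$ of diameter at most $\delta$. The function $\phi$ is nonincreasing. Cutting $\Gamma$ into short arcs shows that $0\le\phi\le W$.

Fix $s$ and put $r=s/K$. Each $h\in H_s$ has $M$ witnesses in $B(h,s)$, given by (a). Any two of the $M|H_s|$ witnesses are more than $r$ apart. Take a cover of $\Gamma$ by sets of diameter at most $r/4$. Assign a set to the witness $x$ if it meets $B(x,r/4)$. Such a set lies in $B(x,r/2)$, so no set is assigned twice. Since $\Gamma$ is connected and contains other witnesses, the distance from $x$ takes every value in $[0,r/4]$ on $\Gamma$. Hence the sets assigned to $x$ have total diameter at least $r/4$.

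For each $h$, replace all sets assigned to its witnesses by their union, which has diameter at most $2s+r\le3s$. This saves at least $Mr/4-3s\ge K^4s/8$. Therefore
\[\frac{K^4}{8}\,s|H_s|\ \le\ \phi(r/4)-\phi(3s)\ \le\ \phi(s/K^2)-\phi(Ks).\]
Summed over $s$, the right side telescopes to at most $3W$.
\end{proof}

\subsection{Part 1 of the Algorithm}

\begin{lemma}\label{lem:catalogue}
There is a finite list of gadgets with rational distances, depending only on $\eps$, with the following property. Let $C$ be a gadget of diameter at most $s$, with at most $M$ ports that are pairwise more than $s/K$ apart. Then some listed gadget, scaled by $s$, is an $s$-mimic of $C$.
\end{lemma}
\begin{proof}
Take $s=1$, and fix the number of ports, the terminal parity, and a port set $P_0$ of that parity. The \emph{signature} of $C$ is the vector of its port distances and of the differences $f_C(P)-f_C(P_0)$. All entries lie in $[-M,M]$, because $P\triangle P_0$ can be matched at cost at most $M$.

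Cut this cube into finitely many boxes of side $\eta=\eps/(4KM)$. For each box that contains the signature of such a gadget, choose one, and multiply its distances by $1+K\eta$. Each of its port distances grows by more than $\eta$, and so exceeds the corresponding distance in every gadget of the box. Its differences $f(P)-f(P_0)$ are now within $\eta+K\eta M\le\eps/2$ of those of every gadget of the box. Finally, round its distances up to a sufficiently fine rational grid, which preserves the triangle inequality.
\end{proof}

The list is a fixed part of the algorithm.

\begin{lemma}\label{lem:compress}
Let $m$ be the number of cells. Part 1 is a reduction with expected loss at most $O(\eps)\opt(I)+2\eps s\,\E[m]$. The new instance has $|X\setminus U|+O(m)$ points and a tour of length $\TSP(X)+O(sm)$. Each of its distances is attained by a path with at most three edges.
\end{lemma}
\begin{proof}
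A path through a mimic between two of its ports is no shorter than the outer edge between them. Hence a shortest path needs at most a mimic edge, an outer edge, and another mimic edge. The size and tour bounds follow from Lemma~\ref{lem:catalogue}.

Let $J^*$ be an optimal join of $I$. Whenever an edge leaves a cell, reroute it through the port of that cell nearest to its end. This adds at most $4s/K$ per edge, which is at most $8d(u,v)/K$ for an edge $uv$ longer than $s/2$. A shorter edge that is rerouted has both ends in $U$. The centers within $s/2$ of its ends lie in $B(u,s)$, so there are fewer than $M$ of them. By Proposition~\ref{prop:ckr}, its expected increase is at most $16(1+\ln M)d(u,v)/K$. So the rerouted join $\hat J$ satisfies $\E[d(\hat J)]\le(1+O(\eps))\opt(I)$.

Treat the edges of $\hat J$ that are not inside a cell as outer edges. The part of $\hat J$ inside a cell $C$ has length at least $f_C(P)$, where $P$ is the set of ports of odd outer degree. Replacing it by an edge set attaining $f_{C'}(P)$ gives
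\[\opt(I')\le d(\hat J)+\textstyle\sum_C c_C+\eps sm.\]
In the same way, lifting a join of $I'$ increases its length by at most $-\sum_Cc_C+\eps sm$. Adding the two bounds gives the stated loss.
\end{proof}

\subsection{Part 2 of the Algorithm}

\begin{lemma}\label{lem:sparse}
No point of $Z_s$ is $s$-dense in $Z$. Moreover, $\sum_s s\,m_s\le60W$.
\end{lemma}
\begin{proof}
Every $v\in Z_s$ has $Ks<\rho(v)<K^3s$. Suppose $v$ is $s$-dense. If $\rho(v)=\rho_0(v)$, then \eqref{eq:anchor} holds with $(x,s_x)=(y,s_y)=(v,s)$. Otherwise $(v,s)$ has an arc to the anchor attaining $\rho(v)$. In both cases $(v,s)$ is an anchor. Then $\rho(v)\le Ks$, a contradiction.

For the second claim, place a ball of radius $s/20$ around each center of band $s$. Balls of the same band are disjoint. At such a center, $\rho$ lies between $Ks-s/10$ and $K^3s+s/10$. As $\rho$ is $1$-Lipschitz, balls of bands $s$ and $s'\le s/K^3$ are also disjoint. So every point of the curve $\Gamma$ through $Z$ lies in at most three balls. The curve passes through each center and through $S$, where $\rho=0$. It therefore has length at least $s/20$ inside each ball.
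\end{proof}

Since $\rho>Ks$ on $Z_s$, the other requirements of Part 1 also hold in Step 3. We next show that the anchors are cheap to connect. This graph is used only in the analysis.

\begin{lemma}\label{lem:anchors}
There is a graph $F$ on $Z$ of length at most $250W/K$ such that, for every anchor $(u,s)$, some point within $3s$ of $u$ is connected to $S$ in $F$.
\end{lemma}
\begin{proof}
For each scale $s$, let $H_s$ be a maximal set of $s$-dense points with pairwise distances greater than $3s$. Call the nodes $(h,s)$ with $h\in H_s$ \emph{hubs}, and give such a hub mass $2K^3s$. By Lemma~\ref{lem:dense}, the total mass is at most $50W/K$. Map every node $(u,s)$ to a hub of scale $s$ within distance $3s$. An arc from $(u,s)$ to $(u',s')$ maps to a step of length at most $3s+d(u,u')+3s'\le2K^3s$, which is the mass of the hub where the step starts.

Let $(u,s)$ be an anchor and $h$ its hub. By \eqref{eq:anchor},
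\[\rho_0(u)\le d(u,x)+\rho_0(x)\le 2d(u,x)+d(u,y)+K^3s_y.\]
So $(u,s)$ reaches a node $(z,s_z)$ with $\rho_0(u)\le3(d(u,z)+K^3s_z)$. Map a walk from $(u,s)$ to $(z,s_z)$ to hubs, and erase its loops. This gives a path $\Pi$ of distinct hubs starting at $h$. If its mass is $\mu$, its length is at most $\mu-2K^3s_z$. Hence $d(u,z)+K^3s_z\le3s+\mu$. Since $\mu\ge2K^3s$, we get
\[\rho_0(h)\le3s+3(3s+\mu)\le4\mu.\]

Start with $F$ empty and process the anchors one at a time. If $\Pi$ contains a hub already connected to $S$, add the part of $\Pi$ up to the first such hub. Otherwise add all of $\Pi$ and a shortest edge from $h$ to $S$. In both cases the added length is at most five times the mass of the newly connected hubs.
\end{proof}

\begin{lemma}\label{lem:root}
Part 2 returns a rooted join of expected length at most $\opt_S+O(\eps)W$.
\end{lemma}
\begin{proof}
Take an optimal rooted join, and keep each edge whose ends lie in the same band. Replace every other edge by edges to $o$ from those of its ends that are not low. This gives a join of each $I_s$. A replaced edge $uv$ now costs at most $\rho(u)+\rho(v)\le d(u,v)+2\min\{\rho(u),\rho(v)\}$, and it costs nothing unless a band threshold separates its ends. By Proposition~\ref{prop:shift}, $\E\sum_s\opt(I_s)\le(1+2\eps)\opt_S$.

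Let $c$ be the total length of the joins from Step 3 and of the edges $vo$ of the low terminals. The latter contribute at most $\eps W$. Lemmas~\ref{lem:compress} and~\ref{lem:sparse} give $\E[c]\le\opt_S+O(\eps)W$. Step 4 produces an edge set of length at most $c$.

If the sink of an edge $vo$ comes from an anchor $(u,s)$, then that edge has length at least $Ks$. So all points of $D$ can be attached to $S$ by the graph $F$ of Lemma~\ref{lem:anchors} and further edges of total length at most $3c/K$. Doubling this graph shows that $D\cup\{o\}$ has a tour of $d_{\rho_0}$-length at most $2(250W+3c)/K$. Step 5 adds at most three times this amount, which is $O(\eps)W$ in expectation, and it corrects all parities outside $S$.
\end{proof}

\subsection{Parts 3 and 4 of the Algorithm}

\begin{lemma}\label{lem:peel}
Part 3 is a reduction with expected loss at most $O(\eps)W+3Kt|S|/\eps$.
\end{lemma}
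\begin{proof}
Let $I'$ be the new instance. The loss is $d(J_Z)+\opt(I')-\opt(I)$. Let $J$ be an optimal join of $I$. Then $J^{\rm bot}$ is a rooted join, so $\E[d(J_Z)]\le\E[d(J^{\rm bot})]+O(\eps)W$ by Lemma~\ref{lem:root}.

The odd-degree points of the multiset $J+J_Z$ are the terminals of $I'$, and $\pi$ fixes them. So the image of $J+J_Z$ under $\pi$ is a join of $I'$. It consists of $J^{\rm top}$ and of edges inside $S$ of length at most $3Kt/\eps$. Deleting cycles from the latter preserves parities and leaves fewer than $|S|$ of them. Thus $\opt(I')\le d(J^{\rm top})+3Kt|S|/\eps$. Now apply Lemma~\ref{lem:split}.
\end{proof}

\begin{lemma}\label{lem:shrink}
With high probability, Part 4 is a reduction with expected loss $O(\eps)W$ to an instance that has at most $N/\sqrt g$ points and a tour of length $O(W)$.
\end{lemma}
\begin{proof}
With high probability $1\le|S|\le2N/g^2$, and $S$ contains one of the $g^3$ points nearest to each point. Then $(X,S)$ is light, and the first peeling has expected loss $O(\eps)W+O(W/g)$. Every $v\in X_1\setminus S$ has $d(v,S)>t$, so $|B(v,t)|\le g^3$.

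The second peeling involves only points within $3Ks<t$ of $H$. These lie in $X_1\setminus S$, so the required lightness holds. Lemma~\ref{lem:dense} gives $s|H|\le25W/K^4$, and hence the expected loss is $O(\eps)W$.

The points of $U$ are more than $3s$ from $S\cup H$. By the maximality of $H$, none is $s$-dense in $X_1$. Thus Part 1 applies, with $m\le|Q_s|\le11W/s$ cells. By Lemma~\ref{lem:compress}, its expected loss is $O(\eps)W$, and the new instance has a tour of length $O(W)$. The number of points is $|S|+O(W/s)=O(N\log^2n/g)\le N/\sqrt g$.
\end{proof}

\section{Joins in the MPC Model}

\subsection{Existing Algorithmic Primitives in the MPC Model}

Sorting, prefix sums, aggregation by key, simultaneous table lookups, and inserting ranked sequences into other ranked sequences are fully scalable, and take $O(1)$ rounds and linear space \cite{GSZ11,ASS18}. Given all distances, they compute an $s$-partition in $O(1)$ rounds. We also use the following two results.

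\begin{theorem}[\cite{ABJ25}; see also \cite{OS26}]\label{thm:mst}
For every fixed $\eps>0$, a fully scalable algorithm computes a $(1+\eps)$-approximate MST and a ranked $(2+\eps)$-approximate tour of an $n$-point metric w.h.p., in $O(\log\log n)$ rounds and $\tO(n^2)$ total space.
\end{theorem}

\begin{theorem}[\cite{GU19}]\label{thm:gu}
In an $n$-vertex graph of maximum degree $\Delta$, a fully scalable algorithm computes a maximal independent set, or an $O(1)$-approximate maximum matching, w.h.p.\ in $O(\sqrt{\log\Delta}\log\log\Delta+\sqrt{\log\log n})$ rounds and $\tO(n^2)$ total space.
\end{theorem}

From now on, $R\ge1$ is the number of rounds of a given $O(1)$-approximate matching algorithm for graphs with at most $n$ vertices, in the setting of Theorem~\ref{thm:equiv}. It extends to $O(n)$ vertices: split them into $O(1)$ groups of size at most $n/2$, run it on every pair of groups, and keep the largest matching.

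\subsection{Instances of Bounded Diameter}

This subsection adapts known techniques: the layered graphs of McGregor \cite{McG05}, the backtracking search of Eggert et al.\ \cite{EKMS12}, and the unrolling of augmenting cycles of Gamlath et al.\ \cite{GKMS19}.

\begin{lemma}\label{lem:layers}
Fix $\ell\ge2$ and $\beta>0$. Consider a graph with between $2$ and $\ell$ layers, each of $p=O(n)$ vertices, with edges between consecutive layers. Call a path \emph{full} if it has one vertex in each layer. If there are $\beta p$ disjoint full paths, then $\beta p/(2\ell)$ disjoint full paths can be found in $O(R)$ rounds.
\end{lemma}
\begin{proof}
Let $q=\lceil8\ell^2/\beta\rceil$ and $\delta=\beta/(4q)$. Initially each vertex of the first layer is an \emph{active} path, and all other vertices are \emph{fresh}. Perform the following step $q$ times.

Match the last vertices of active paths to fresh neighbors in the next layer. Do this by calling the matching algorithm $O(1/\delta)$ times, each time on the vertices still unmatched. While those vertices span a matching larger than $\delta p$, each call adds $\Omega(\delta p)$ edges. So in the end they span a bipartite graph with a vertex cover of size at most $\delta p$. Extend each matched path by its partner, which is no longer fresh. From each unmatched path, \emph{discard} the last vertex. A path stops being active when it becomes empty or full.

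In each step, every active path gains or loses a vertex, and each vertex is gained and lost at most once. So at most $2\ell p/q$ paths are active at the end. Let $V^*$ consist of their vertices and the $q$ vertex covers. Then $|V^*|\le2\ell^2p/q+q\delta p\le\beta p/2$.

Suppose a full path $v_1,v_2,\dots$ avoids $V^*$ and all the full paths we found. Then $v_1$ was discarded. If $v_i$ was discarded in some step, then $v_{i+1}$ was not fresh after that step, since neither vertex is in its cover. So $v_{i+1}$ was on a path at some time, and it was discarded too. But vertices of the last layer are never discarded, a contradiction. Hence the paths we found meet at least $\beta p/2$ of the given disjoint paths, and each meets at most $\ell$.
\end{proof}

\begin{lemma}\label{lem:base}
Fix $\eta>0$. For an instance with $O(n)$ points and diameter at most $\Lambda$, a join of expected excess at most $\eta\Lambda|T|$ can be found in $O(R)$ rounds and $\tO(n^2)$ total space.
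\end{lemma}
\begin{proof}
Assume $\eta<1$. Let $p=|T|/2$ and $L=\lceil2/\eta\rceil$, and use the integer costs $c(u,v)=\lceil L\,d(u,v)/\Lambda\rceil\le L$. Let $c^*$ be the least cost of a perfect matching of $T$. We maintain a perfect matching $J$, and improve it by the following iteration.

Orient each edge of $J$ at random. Form the complete directed graph, with loops, whose nodes are the edges of $J$. Give the arc $(e,e')$ length $c(\mathrm{head}(e),\mathrm{tail}(e'))-c(e)\in[-L,L]$. A simple directed cycle describes an exchange that keeps $J$ a perfect matching, and changes its cost by the length of the cycle.

Let $\ell=2L(L+1)+1$. A \emph{pattern} is a sequence of fewer than $\ell$ integers in $[-L,L]$ whose sum is less than $-L$. Choose a uniformly random pattern. Build the layered graph in which each layer is a copy of $J$, and the edges after layer $i$ are the arcs whose length is the $i$-th entry of the pattern. Run Lemma~\ref{lem:layers}, with a constant $\beta$ fixed below. Each path found is a walk of length less than $-L$. One more arc closes it into a negative closed walk, from which we extract a negative simple cycle. Each node lies on at most $\ell$ of these cycles, so each cycle meets at most $\ell^2$ of them. Give the cycles random priorities, and apply each one that beats all others it meets. The cost never increases.

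Suppose $c(J)>c^*+2p$, and consider the alternating cycles between $J$ and an optimal matching. Cut each cycle with more than $2L$ edges of $J$ into paths that begin and end with edges of $J$ and contain between $L$ and $2L$ of them. Close each path with one new edge. The new edges cost at most $L\cdot p/L=p$. We obtain disjoint alternating cycles with total gain more than $p$, each with at most $2L$ edges of $J$. So at least $p/(2L^2)$ of them gain at least $1$.

Each such cycle becomes a negative directed cycle with probability at least $2^{-2L}$, and going around it $L+1$ times follows some pattern. There are only constantly many patterns. So for a constant $\beta>0$, the expected number of disjoint full paths is at least $2\beta p$. This number is at most $p$, so it is at least $\beta p$ with probability at least $\beta$. The iteration then gains at least $\gamma p$ in expectation, where $\gamma=\beta^2/(2\ell^3)$.

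The initial cost is at most $Lp$. Hence after $\lceil L^2/\gamma\rceil$ iterations, the probability that $c(J)>c^*+2p$ is at most $1/L$, and $\E[c(J)]\le c^*+3p$. Undoing the rounding gives expected excess at most $4p\Lambda/L\le\eta\Lambda|T|$.
\end{proof}

\subsection{Implementation of the Join Algorithm}

\begin{theorem}\label{thm:join}
Fix $\eps>0$. Given an instance $I=(X,d,T)$ with $n$ points, a join with $O(n)$ edges and length at most $\opt(I)+\eps\,\TSP(X)$ can be found w.h.p.\ in $O(R+\log\log n)$ rounds and $\tO(n^2)$ total space.
\end{theorem}
\begin{proof}
Before each application of Part 4, compute a $3$-approximate tour by Theorem~\ref{thm:mst}. The sets $Q_s$ come from prefix sums along it. Distances to a given set are minima over rows of the distance matrix.

\emph{Anchors.} For a light pair $(Z,S)$, give each $u\in Z$ a machine that holds the points at distance less than $\rho_0(u)$ from $u$. It stores their pairwise distances, their values $\rho_0$, and their memberships in the sets $Q_s$. This takes $O(g^6)$ words per point.

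An anchor $(u,s)$ can lower $\rho$ only if $Ks<\rho_0(u)$. In that case the machine of $u$ can test whether $u$ is $s$-dense. It then explores the directed graph from $(u,s)$. If it meets a node $(y,s_y)$ with $d(u,y)+K^3s_y\ge\rho_0(u)$, then $(u,s)$ is an anchor. For any other node that it meets, the machine holds all of $B(y,K^3s_y)$. This ball contains $B(u',s')$ for every possible out-neighbor $(u',s')$, so the machine can list the out-neighbors. If the exploration finishes, the machine knows the whole reachable subgraph and tests \eqref{eq:anchor} directly. One aggregation then gives $\rho$ and the sinks.

\emph{Cells.} The centers in Part 1 are a maximal independent set in the graph that joins candidates at distance at most $s/10$. A candidate and its neighbors lie within $s/5$ of a point that is not $s$-dense, so the degree is at most $\log^2n$. Theorem~\ref{thm:gu} finds the centers in $O(\log\log n)$ rounds. In both uses of Part 1, a cell lies in a ball with at most $g^3$ points. So one machine finds its ports, its table $f_C$ and its mimic. The new distances and the lifting take $O(1)$ rounds, as shortest paths have at most three edges and each mimic has $O(1)$ ports.

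\emph{The set $H$.} This is a maximal independent set in the graph that joins dense points at distance at most $3s$. Luby's distributed algorithm \cite{Lub86} finds one w.h.p.\ in $O(\log n)$ steps. Its output at $v$ depends only on the points and random bits within distance $O(s\log n)<t$ of $v$. A machine holding $B(v,t)$ therefore computes it alone.

\emph{Putting the parts together.} The $O(\log n)$ bands are solved in parallel by Lemma~\ref{lem:base}, and the repair step uses Theorem~\ref{thm:mst}. So Part 4 takes $O(R+\log\log n)$ rounds and $\tO(n^2)$ space, and its lifting adds $O(n)$ edges. By Lemma~\ref{lem:shrink}, after $k\le20/\sigma$ applications at most $g^4$ points remain. Their distances fit on one machine.

Let $\eps_i$ be the accuracy parameter of the $i$-th application. Its tour has length at most $C_i\TSP(X)$, where $C_i$ is a constant that depends only on $\eps_1,\dots,\eps_{i-1}$. Choose $\eps_i=\eps\sigma/(20C_i)$. The total expected loss is then $O(\eps)\TSP(X)$. Repeating in parallel and rescaling $\eps$ completes the proof.
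\end{proof}

\section{Euler Tours with Small Overhead in MPC}

To \emph{contract} a ranked trail is to replace it by one edge between its ends. This preserves degree parities and does not increase length. A ranked Euler tour of the contracted graph expands in $O(1)$ rounds by sequence insertion.

\subsection{Trails That End in the Sample}

\begin{lemma}\label{lem:trails}
Let $(Z,S)$ be light, and let $G$ be a loopless multigraph on $Z$ with $\tO(n)$ edges. Suppose each vertex of $Z\setminus S$ has even degree and is connected to $S$, and any two such vertices share at most two edges. In $O(\log\log n)$ rounds we can add pairs of parallel edges of expected total length $o(d(G))$, and partition all edges into ranked trails with both ends in $S$.
\end{lemma}
\begin{proof}
\emph{Clusters.} Draw a random shift $\theta$. For each $j\in\mathbb Z$, take a $\theta K^j$-partition of the points with $\theta K^j<\rho_0(v)\le\theta K^{j+1}$. Call the parts clusters. By lightness, each has at most $g^3$ points. An edge is \emph{crossing} if it does not lie inside a cluster. Put
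\[\Phi=\sum_{uv\text{ crossing}}\big(\rho_0(u)+\rho_0(v)\big).\]
An edge with an end in $S$ contributes at most its length. For other edges, apply Proposition~\ref{prop:shift} when the ends have different values of $j$, and Proposition~\ref{prop:ckr} when they have the same value. This gives $\E[\Phi]=O(\log n)\,d(G)$.

\emph{Pairing edges.} At each $v\in Z\setminus S$, pair up incident crossing edges as long as more than two are unpaired. Send each cluster to a machine, with its internal edges and its unpaired crossing edges. Identify the outside ends of these crossing edges to a single auxiliary vertex. The result is Eulerian, since every vertex is connected to $S$. An Euler tour of it pairs the remaining edges at each vertex of the cluster.

The pairings partition $G$ into \emph{open} trails, which have both ends in $S$, and \emph{closed} trails, which avoid $S$. Every closed trail contains a crossing edge.

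\emph{Ranking.} To \emph{cut} a trail at a visit to $v$, add two copies of a shortest edge from $v$ to $S$, and continue each side of the trail along one copy. This costs $2\rho_0(v)$. Cut at each end in $Z\setminus S$ of each crossing edge, independently with probability $1/\log^2n$. The expected cost is at most $2\Phi/\log^2n$, and w.h.p.\ every trail now has $O(\log^3n)$ crossing edges. The stretches inside clusters are ranked locally. So $O(\log\log n)$ steps of pointer doubling rank all trails, after choosing the smallest identifier on each closed trail as its start.

\emph{Absorbing closed trails.} For each closed trail, designate an end of one of its crossing edges. Now run leader compression. In each round all open trails are leaders, and each closed trail is a leader with probability $1/2$. A non-leader that shares a vertex with a leader is rotated to start at that vertex, and is inserted into one such leader. A closed leader keeps its designated vertex. One round of this takes $O(1)$ MPC rounds.

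Every closed trail shares a vertex with another trail, because its vertices are connected to $S$. So it is absorbed with probability at least $1/4$ per round. After $O(\log\log n)$ rounds, each survives with probability at most $1/\log^2n$. Cut the survivors at their designated vertices, at expected cost at most $2\Phi/\log^2n$.
\end{proof}

\subsection{Euler Tours of Arbitrary Eulerian Graphs}

\begin{theorem}\label{thm:euler}
Fix $\eps>0$. Let $G$ be an Eulerian multigraph with $\tO(n)$ edges on the points of an $n$-point metric. There is a fully scalable algorithm that w.h.p.\ adds edges of total length at most $\eps\,d(G)$ and outputs a ranked Euler tour of the result. It takes $O(\log\log n)$ rounds and $\tO(n^2)$ total space.
\end{theorem}
\begin{proof}
We reduce the number $N$ of vertices recursively. First set aside all loops, and set aside pairs of parallel edges as long as some multiplicity exceeds two. The graph stays Eulerian, and these short closed trails can later be inserted at any visit to one of their vertices. If $N\le g^4$, one machine finishes the job.

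Otherwise let $w=d(G)$ and $t=gw/N$. Sample each vertex into $S$ with probability $g^{-2}$, and define $Z$ and $\pi$ by \eqref{eq:Z}. As before, w.h.p.\ $|S|\le2N/g^2$ and $(Z,S)$ is light.

\emph{Removing $Z\setminus S$.} Add two copies of every link of $G$, at expected cost at most $6\eps w$ by Lemma~\ref{lem:split}. Each edge that is not inner, together with one copy of each of its links, is a trail. Contracting these trails gives $G^{\rm top}$. The remaining edges form $G^{\rm bot}$.

In $G^{\rm bot}$, every vertex of $Z\setminus S$ has even degree. It is also connected to $S$: follow a path to $S$ in $G$, and take the link at the first edge that is not inner. So Lemma~\ref{lem:trails} applies, and we contract the trails it returns. The vertex set is now $S\cup U$, where $U$ is the set of vertices outside $Z$.

\emph{Restoring connectivity.} Let $\Lambda=3Kt/\eps$. Take $O(\log n)$ independent $s$-partitions of $S$ with $s=8(1+\ln n)\Lambda$, and add a doubled spanning star in every part. By Proposition~\ref{prop:ckr}, w.h.p.\ this connects every two points of $S$ within distance $\Lambda$. The added length is $O(|S|\,t\log^2n)=o(w)$. For every edge $uv$ of $G$, the points $\pi(u)$ and $\pi(v)$ are now connected, by the stars if $uv$ is inner and by $G^{\rm top}$ otherwise. So the current graph is Eulerian.

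\emph{Shrinking $U$.} Take a $t$-partition of $U$. Each part has at most $g^3$ vertices, because $U$ is more than $t$ away from $S$. Its internal edges have multiplicity at most two, so it fits on a machine. Call a vertex of $U$ a \emph{boundary} vertex if it has an edge leaving its part. Edges from $U$ to $S$ are longer than $t$. Together with Proposition~\ref{prop:ckr}, this bounds the expected number of boundary vertices by $O(w\log n/t)=O(N\log n/g)$.

Consider a connected component of the graph inside a part. It has a boundary vertex. Choose a minimal tree connecting its boundary vertices, and \emph{keep} those vertices and the branching vertices of the tree. This at most doubles their number. The tree splits into paths between kept vertices. After the tree is removed, every vertex that is not kept has even degree. So the other edges split into trails with kept ends, and closed trails that avoid the kept vertices. By connectivity, the latter can be spliced one at a time into the tree paths and the trails with kept ends. Contract all resulting trails. The tree paths keep the graph connected, so it remains Eulerian.

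By Markov's inequality, with probability $1-o(1)$ at most $N/\sqrt g$ vertices remain. The number of edges is still $\tO(n)$, and the expected added length is $O(\eps)w$. There are at most $20/\sigma$ levels of recursion, so rescaling $\eps$ and repeating in parallel completes the proof.
\end{proof}

\subsection{Approximate Metric TSP}

\begin{theorem}\label{thm:tsp}
For every fixed $\eps>0$, a ranked $(3/2+\eps)$-approximate tour of an $n$-point metric can be found w.h.p.\ in $O(R+\log\log n)$ rounds and $\tO(n^2)$ total space.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:mst} gives a spanning tree of length at most $(1+\eps)\TSP(X)$. Let $T$ be its set of odd-degree vertices. Theorem~\ref{thm:join} gives a join for $T$ of length at most $(1/2+\eps)\TSP(X)$. Their union is Eulerian and has $O(n)$ edges. Apply Theorem~\ref{thm:euler}, and sort the points by their first appearance in the Euler tour. The resulting tour has length at most $(1+\eps)(3/2+2\eps)\TSP(X)$. Rescale $\eps$.
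\end{proof}

Taking the matching algorithm of Theorem~\ref{thm:gu} proves Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:tsp}
For every fixed $\eps>0$, a fully scalable algorithm finds a $(3/2+\eps)$-approximate tour w.h.p.\ in $O(\sqrt{\log n}\log\log n)$ rounds and $\tO(n^2)$ total space.
\end{corollary}

\section{From Tours Back to Matchings}

A graph defines a metric with distance $1$ on edges and $2$ on non-edges. A tour of ratio just below $2$ is forced to use many edges only when the graph is nearly Hamiltonian. We arrange this by hashing vertices into buckets, a device used for matchings in \cite{AKLY16}.

\begin{theorem}\label{thm:converse}
Fix $\delta\in(0,1)$. If a $(2-\delta)$-approximate tour of any metric with at most $n$ points can be found in $R'$ rounds, then an $O(1)$-approximate maximum matching of an $n$-vertex graph can be found in $R'+O(1)$ rounds, with the same local space and $\tO(n^2)$ total space.
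\end{theorem}
\begin{proof}
Do the following in parallel for every power of two $N$ with $4\le N\le n$. Hash the vertices independently and uniformly into $N$ buckets. Put two buckets at distance $1$ if an edge joins them, and at distance $2$ otherwise. Compute a tour, and split it into two perfect matchings of the buckets. The pairs at distance $1$ in either one lift to a matching of the graph. Repeat $O(\log n)$ times in parallel, and output the largest matching found, or a single edge if that is larger.

Let $\mu$ be the maximum matching size, $a=\delta/10$ and $C=3/a^2$. If $\mu<2C/a$, a single edge is a constant approximation. Otherwise, consider the value of $N$ with $\mu/(2C)<N\le\mu/C$, so that $N\ge1/a$. Fix two disjoint sets of at least $aN$ buckets each. Every edge of a maximum matching joins them independently with probability at least $a^2$. So with probability at least $1-4^Ne^{-3N}\ge1/2$, every two such sets are joined by an edge.

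Assume this, and run depth-first search on the distance-$1$ graph, following \cite{BKS12}. At some moment the finished buckets and the unvisited buckets are equal in number. No edge joins these two sets, so each has fewer than $aN$ buckets. The search stack is then a path on more than $(1-2a)N$ buckets. Hence the optimal tour has length at most $N+2aN+1\le(1+3a)N$.

The computed tour has length at most $(2-\delta)(1+3a)N\le(2-4a)N$. It therefore has at least $4aN$ edges of length $1$. One of its two matchings contains at least $2aN\ge a\mu/C$ of them.
\end{proof}

\end{document}
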